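\documentclass[11pt,leqno]{amsart}

\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\HGr}{HGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\Zh}{\ZZ[\frac{1}{2}]}
\newcommand{\Zn}{\ZZ[\frac{1}{n}]}
\newcommand{\HP}{\mathrm{H}\mathbb{P}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\KGL}{\mathbf{KGL}}
\newcommand{\Kc}{\mathsf K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dd}{\mathbf d}
\newcommand{\ext}{{\textstyle\bigwedge}}

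\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}

\title{Adams operations on Hermitian $K$-theory over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exterior powers make the Grothendieck--Witt ring of symmetric and symplectic bundles a $\lambda$-ring on every scheme or algebraic stack, whether or not $2$ is invertible. We then compute the cooperations of the Hermitian $K$-theory spectrum $\KQ$ over $\ZZ$, and deduce that every ring morphism from $\KQ$ to an $E_\infty$-ring lifts to an $E_\infty$-morphism. This gives stable Adams operations $\KQ\to\KQ[\frac1n]$ over $\ZZ$ for all $n\geq1$, and the list of all ring endomorphisms of $\KQ[\frac1n]$. It also shows that the operations of Fasel--Haution and of Bachmann--Hopkins agree.
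\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Adams operations appear in $K$-theory in two forms. They are first built out of exterior powers, and their basic properties express that $K_0(X)$ is a $\lambda$-ring \cite{SGA6}. Once $n$ is inverted, the $n$-th operation extends to an endomorphism of the spectrum representing $K$-theory. In motivic homotopy theory this extension is due to Riou \cite{Riou}, and it is defined over $\Spec\ZZ$.

For Hermitian $K$-theory, both steps have been taken when $2$ is invertible. Zibrowius \cite{Z1,Z2} proved that the Grothendieck--Witt ring of symmetric bundles is a $\lambda$-ring for schemes over a field of characteristic not two. Fasel and Haution \cite{FH} added symplectic bundles, and allowed any quasi-compact quasi-separated $\Zh$-scheme with an ample family of line bundles. They deduced ring morphisms $\KQ\to\KQ[\frac1{n^*}]$ in the stable homotopy category over $\Zh$. Here $n^*=n$ for odd $n$, and $n^*$ is the hyperbolic form of rank $n$ for even $n$. For odd $n$, Bachmann and Hopkins \cite{BH} constructed $E_\infty$-operations over $\Zh$ by a different method, based on homotopy fixed points. The third operation governs the $\eta$-periodic and the $K(1)$-local motivic spheres \cite{BH,BOQ}.

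The spectrum $\KQ$ has since been constructed over $\ZZ$ by Calm\`es, Harpaz and Nardin \cite{CHN}, and described geometrically by Kumar and R\"ondigs \cite{KR}. To our knowledge, stable Adams operations on it were not available in residue characteristic two, and the two constructions over $\Zh$ had not been identified. The $\lambda$-ring property was known in characteristic two for fields, where the ring is generated by forms of rank one (see \cite{Totaro}).\\

Our first result removes all hypotheses from the unstable statement: \emph{for every algebraic stack $X$, the ring $\GW^\pm(X)$ of symmetric and symplectic bundles is a $\lambda$-ring} (Theorem~\ref{thm:lambda}). The earlier proofs view a symmetric bundle as a torsor under a split orthogonal group, which is not possible in characteristic two. We work instead with strict polynomial functors over $\ZZ$, as Harris, K\"ock and Taelman \cite{HKT} did for ordinary $K$-theory. The new point is that the Grothendieck--Witt class of a self-dual polynomial functor is determined by the ranks and signatures of its weight spaces (Theorem~\ref{thm:poly}).

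On the stable side, we determine all operations at once. Consider the ring
\[
N=\big\{f\in\QQ[t^{\pm1}] : f(n^2)\in\Zn\text{ for all }n\geq1\big\}.
\]
It is the ring of degree zero cooperations of real topological $K$-theory \cite{AHS}. We prove that over $\ZZ$, hence over any base,
\[
\KQ\wedge\KQ\simeq\KQ\otimes N
\]
(Theorem~\ref{thm:coop}). Rational cooperations in Witt theory were computed by Ananyevskiy \cite{An}, from whom we borrow the idea of testing a stable operation on a threefold tensor product. For the very effective cover of $\KQ$ over certain fields, see \cite{Morris}. The computation has the following consequences.
\begin{enumerate}[label={(\arabic*)}]
\item Every ring morphism from $\KQ$ to an $E_\infty$-ring lifts to an $E_\infty$-morphism. In particular the $E_\infty$-structure of $\KQ$ is unique up to equivalence (Theorem~\ref{thm:maps}, Corollary~\ref{cor:unique}).
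\item For every $n\geq1$ there is an $E_\infty$-morphism
\[
\Psi^n\colon\KQ\to\KQ\big[\tfrac1n\big]
\]
over $\ZZ$, and $\Psi^m\circ\Psi^n=\Psi^{mn}$. It extends the operation defined by exterior powers, after inverting $n^*$ (Proposition~\ref{prop:unstable}). For even $n$, inverting $n^*$ kills Witt theory, whereas $\Psi^n$ itself only requires inverting $n$.
\item The ring endomorphisms of $\KQ[\frac1n]$ over $\ZZ$ form a group. For odd $n$ it is the free abelian group on the $\Psi^p$, for the primes $p$ dividing $n$. For even $n$ it is a product of two copies of that group. Each endomorphism has exactly one $E_\infty$-lift up to homotopy (Theorem~\ref{thm:endo}).
\item Over $\Zh$, the operation $\Psi^n$ recovers both the operation of Fasel--Haution and that of Bachmann--Hopkins (Proposition~\ref{prop:compare}).
\end{enumerate}
The proof of (1) rests on the cotangent complex of $N$. It follows the pattern of the results of Baker--Richter \cite{BR} for topological $K$-theory and of Naumann--Spitzweck--{\O}stv{\ae}r \cite{NSO} for algebraic $K$-theory.

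By work of Hoyois and Land \cite{HL}, our operations act on the homotopy symmetric Grothendieck--Witt groups of singular schemes as well (Remark~\ref{rem:singular}). These authors also construct a non-periodic spectrum, which represents the higher theory of classical forms and differs from $\KQ$ when $2$ is not invertible. We do not know whether the odd operations lift to that spectrum.

\section{Grothendieck--Witt groups and spectra}\label{sec:GW}

Let $X$ be an algebraic stack, for instance a scheme. A \emph{form of sign $+$} on $X$ is a vector bundle with a nondegenerate symmetric bilinear form. A \emph{form of sign $-$}, or symplectic bundle, is a vector bundle with a nondegenerate alternating form. A subbundle $L$ of a form $M$ is a \emph{sublagrangian} if $L\subset L^\perp$, and a \emph{Lagrangian} if $L=L^\perp$. We write $H(L)$ for the hyperbolic form on $L\oplus L^\vee$ of the sign under consideration.

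The group $\GW^\varepsilon(X)$ is the Grothendieck group of forms of sign $\varepsilon$, modulo the relations $[M]=[H(L)]$ for $L$ a Lagrangian of $M$. As in any exact category with duality, $L\mapsto[H(L)]$ is additive on exact sequences, and
\begin{equation}\label{eq:sublag}
[M]=[L^\perp/L]+[H(L)]\quad\text{for every sublagrangian $L$ of $M$.}
\end{equation}
(Indeed $L^\perp$ is a Lagrangian in the sum of $M$ and the opposite of $L^\perp/L$.) The tensor product makes $\GW^\pm(X)=\GW^+(X)\oplus\GW^-(X)$ a commutative $\ZZ/2$-graded ring.

\begin{notation}
We write $e=\langle-1\rangle$ and $h=1+e$, and let $\tau$ be the class of the symplectic hyperbolic plane. Then
\[
B:=\GW^+(\ZZ)=\ZZ[e]/(e^2-1),\qquad\GW^-(\ZZ)=\ZZ\tau,\qquad e\tau=\tau,\qquad\tau^2=2h.
\]
The rank $\chi_+$ and the signature $\chi_-$ are the ring morphisms $\GW^\pm(\ZZ)\to\ZZ$ given by
\[
\chi_+(e)=1,\quad\chi_+(\tau)=2,\qquad\chi_-(e)=-1,\quad\chi_-(\tau)=0.
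\]
Together they detect homogeneous elements.
\end{notation}

\emph{Ring spectra} and \emph{ring morphisms} are commutative monoids and their morphisms in the homotopy category. We say $E_\infty$ when coherent structures are meant. For $E\in\SH(\ZZ)$ and a quasi-compact quasi-separated (qcqs) scheme $X$, we denote by $E^{p,q}(X)$ the cohomology of the pullback of $E$ to $X$. We abbreviate
\[
E^i(X)=E^{4i,2i}(X),\qquad E^*(X)=\bigoplus_{i\in\ZZ}E^i(X).
\]

Let $\HGr(r,m)$ be the smooth affine scheme of nondegenerate subbundles of rank $2r$ in the hyperbolic symplectic module of rank $2m$, and let $U$ be its tautological bundle. Every symplectic bundle of rank $2r$ on an affine scheme is a pullback of $U$, for some $m$. On $\HP^m=\HGr(1,m+1)$ we set $u=[U]$ and $b=u-\tau$. We will use the following known facts.

\begin{enumerate}[label={(K\arabic*)},leftmargin=*]
\item\label{K1} (\cite[\S8]{CHN}, \cite[\S3.2]{CDH}.) There is an $E_\infty$-ring $\KQ\in\SH(\ZZ)$ representing homotopy symmetric Grothendieck--Witt theory on smooth $\ZZ$-schemes. Its pullback $\KQ_S$ is the Hermitian $K$-theory spectrum of any qcqs scheme $S$. It has a ring morphism to the $K$-theory spectrum $\KGL$, and an invertible periodicity element $\gamma\in\KQ^2(\ZZ)$. Forms of sign $+$ and $-$ have classes in $\KQ^0(X)$ and $\KQ^1(X)$ respectively, giving a natural ring morphism
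\[
\GW^\pm(X)\to\KQ^*(X)/(\gamma-1).
\]
It is bijective for $X=\Spec\ZZ$, and the class $e$ is the image of the endomorphism $\langle-1\rangle$ of the sphere spectrum. The group $\KQ^{-1,0}(\ZZ)$ is finite.

\item\label{K2} The spectrum $\KQ$ is symplectically oriented, with first Borel class $b$ \cite[proof of Theorem~2.3]{KR}, \cite[\S9]{PW2}. Let $E$ be a ring spectrum with a ring morphism from $\KQ$, and let $X$ be a smooth $\ZZ$-scheme of finite type. By \cite[\S\S8, 10, 11]{PW1} (see also \cite[\S2]{DF}) the following hold.
\begin{enumerate}[label={(\alph*)}]
\item $E^{*,*}(X\times\HP^m)=E^{*,*}(X)[b]/(b^{m+1})$. Moreover $\HP^1\simeq S^{4,2}$.
\item The $E^{*,*}(X)$-module $E^{*,*}(X\times\HGr(r,m))$ is free on a fixed finite family of classes in $\KQ^*(\HGr(r,m))$. The suspension spectrum of $\HGr(r,m)$ is finite cellular \cite[Proposition~3.1]{RSO}, hence dualizable.
\item (Splitting principle.) Let $V$ be a symplectic bundle of constant rank on $X$, with $X$ affine. There is a smooth affine morphism $p\colon Y\to X$ such that $\KQ\wedge Y_+\to\KQ\wedge X_+$ has a $\KQ$-linear section, and such that $p^*V$ is an orthogonal sum of pullbacks of $U$ along morphisms $Y\to\HP^l$, for $l$ large.
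\end{enumerate}

\item\label{K3} (\cite[Theorem~2.3 and its proof]{KR}.) Let $\HGr=\colim_r\HGr(r,2r)$. Let $\xi\in\KQ^1(\ZZ\times\HGr)$ be the class restricting to $[U]+(i-r)\tau$ on $\{i\}\times\HGr(r,2r)$. The classes $\gamma^k\xi$ induce an equivalence
\[
\colim_k\Sigma^{-8k,-4k}\Sigma^\infty(\ZZ\times\HGr)\simeq\Sigma^{4,2}\KQ.
\]
\end{enumerate}

The unstable version of \ref{K3}, which is used in \cite{FH}, fails in characteristic two \cite[Remark~2.5]{KR}. We only need the stable one. We set $\Kc=\KQ^*(\ZZ)$, and extend $\chi_+,\chi_-$ to $\Kc$ by $\gamma\mapsto1$.

\section{Grothendieck--Witt groups of polynomial functors}\label{sec:poly}

Fix $\dd=(d_1,\dots,d_r)\in\NN^r$. Let $\Pc_\dd$ be the exact category of strict polynomial functors over $\ZZ$ in $r$ variables, homogeneous of multidegree $\dd$ (see \cite{FS}, \cite[\S8]{HKT}). Such a functor $F$ sends tuples of finitely generated free abelian groups to finitely generated free abelian groups. It acts on tuples of matrices through polynomials with integer coefficients, homogeneous of degree $d_i$ in the $i$-th matrix. It can therefore be evaluated on free modules over any commutative ring and, by gluing, on vector bundles. The category $\Pc_\dd$ has the duality
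\[
F^\sharp(V_1,\dots,V_r)=F(V_1^\vee,\dots,V_r^\vee)^\vee.
\]
A \emph{form} in $\Pc_\dd$ is a symmetric isomorphism $F\to F^\sharp$, and $\GW(\Pc_\dd)$ is defined as in \S\ref{sec:GW}. It is a $B$-module. The determinant pairing is a form on each exterior power functor, and forms are inherited by tensor products and composites.

Choose $m\geq\max d_i$. Evaluation at $(\ZZ^m,\dots,\ZZ^m)$ identifies $\Pc_\dd$ with the category of modules over the Schur algebra $\Sc=\bigotimes_iS(m,d_i)$ which are free of finite rank over $\ZZ$. A form is then a unimodular symmetric bilinear form on such a module $M$, for which the adjoint of a tuple of matrices is the tuple of their transposes. The diagonal matrices give a weight decomposition $M=\bigoplus_\mu M_\mu$. It is orthogonal, because diagonal matrices are symmetric. We obtain a $B$-linear map
\[
\ch\colon\GW(\Pc_\dd)\to B[x_{ij}:1\leq i\leq r,\ 1\leq j\leq m],\qquad[M]\mapsto\sum_\mu[M_\mu]\,x^\mu.
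\]

We order the weights lexicographically. The largest weight of a nonzero module is \emph{dominant}, that is, an $r$-tuple of partitions. For any field $k$, the simple $\Sc\otimes k$-modules are classified by their largest weight. This weight has multiplicity one, and every dominant weight occurs. The algebra $\Sc\otimes\QQ$ is split semisimple. (See \cite{Green} for these facts.)

For dominant $\mu=(\mu^1,\dots,\mu^r)$, let $\nu^i$ be the partition conjugate to $\mu^i$, and consider the form
\[
T_\mu=\bigotimes_{i,j}\ext^{\nu^i_j}V_i.
\]
Its standard basis is orthonormal and consists of weight vectors. Its largest weight is $\mu$, and the corresponding weight space is $\langle1\rangle$.

The next lemma and its proof go back to Serre \cite{Serre}.

\begin{lem}\label{lem:K0}
The group $K_0(\Pc_\dd)$ is generated by the classes of the $T_\mu$.
\end{lem}
\begin{proof}
Every finitely generated $\Sc$-module has a resolution of length one by objects of $\Pc_\dd$, so $K_0(\Pc_\dd)=G_0(\Sc)$. For any field $k$, the modules $T_\mu\otimes k$ form a basis of $G_0(\Sc\otimes k)$, since their expression in terms of simple modules is unitriangular. In the exact sequence
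\[
\bigoplus_pG_0(\Sc\otimes\FF_p)\to G_0(\Sc)\to G_0(\Sc\otimes\QQ)\to0
\]
the first map therefore vanishes, as $[T_\mu/pT_\mu]=[T_\mu]-[T_\mu]$. So the second map is bijective.
\end{proof}

\begin{thm}\label{thm:poly}
The $B$-module $\GW(\Pc_\dd)$ is free on the classes $[T_\mu]$, and $\ch$ is injective.
\end{thm}
\begin{proof}
The polynomials $\ch(T_\mu)$ have distinct leading monomials, with coefficient $1$, so they are linearly independent over $B$. It thus suffices to show that the submodule $G$ generated by the $[T_\mu]$ is everything. The diagonal is a Lagrangian of $\langle1,-1\rangle\otimes T_\mu$, so $[H(T_\mu)]=h[T_\mu]$. By Lemma~\ref{lem:K0}, it follows that $G$ contains all hyperbolic classes.

Let $M$ be a nonzero form. We prove that $[M]\in G$ by induction on the largest weight $\mu$ of $M$. Let $A$ be the lattice $M_\mu$ with the opposite form, and set
\[
M'=M\perp(A\otimes T_\mu).
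\]
It suffices to show that $[M']\in G$. All weights of $M'$ are at most $\mu$, and $M'_\mu=M_\mu\perp A$ has the diagonal $D$ as a Lagrangian. Let $L\subset M'$ be the saturation of the submodule $\Sc D$.

By semisimplicity $M'\otimes\QQ=(\Sigma\otimes W)\oplus M''$, where $\Sigma$ is the simple module of largest weight $\mu$, where $W=M'_\mu\otimes\QQ$, and where all weights of $M''$ are smaller than $\mu$. Thus $L\otimes\QQ=\Sigma\otimes D$, and $L_\mu=D$. Now $D$ is orthogonal to itself and to the other weight spaces, hence to $L$. So the saturated submodule $L^\perp$ contains $D$, and therefore contains $L$.

Thus $L$ is a sublagrangian. The $\mu$-weight space of $L^\perp/L$ is the quotient by $D$ of the orthogonal of $D$ in $M'_\mu$, which is zero. By induction $[L^\perp/L]\in G$, and \eqref{eq:sublag} gives $[M']\in G$.
\end{proof}

\section{The \texorpdfstring{$\lambda$}{lambda}-operations}\label{sec:lambda}

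In this section $X$ is an arbitrary algebraic stack.

\begin{lem}\label{lem:eval}
Let $V_1,\dots,V_r$ be forms on $X$ of signs $\varepsilon_1,\dots,\varepsilon_r$, and set $\varepsilon=\prod\varepsilon_i^{d_i}$. For a form $F$ in $\Pc_\dd$, the composite
\[
F(V_1,\dots,V_r)\to F(V_1^\vee,\dots,V_r^\vee)\to F(V_1,\dots,V_r)^\vee
\]
is a form of sign $\varepsilon$. This construction induces a group morphism $\GW(\Pc_\dd)\to\GW^\varepsilon(X)$.
\end{lem}
\begin{proof}
Locally the $V_i$ are free, with Gram matrices $A=(A_1,\dots,A_r)$. The composite has Gram matrix $\Theta F(A)$, where $\Theta$ is the symmetric invertible integer matrix given by the form on $F$. This matrix is invertible, and its transpose is $\Theta F({}^tA)=\varepsilon\Theta F(A)$ by homogeneity.

If $\varepsilon=-$, we must also see that its diagonal vanishes. We may check this for generic symmetric and alternating matrices $A_i$. Their entries lie in a polynomial ring over $\ZZ$, where skew-symmetric matrices are alternating.

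Finally, evaluation is exact and compatible with the dualities, so it preserves orthogonal sums and Lagrangians.
\end{proof}

In particular, if $M$ has sign $\varepsilon$, then $\ext^nM$ is a form of sign $\varepsilon^n$. The following is \cite[Lemma~4.1.1]{FH}. We recall its proof, since our setting is slightly different.

\begin{lem}\label{lem:metabolic}
If $L$ is a Lagrangian of a form $M$, then $[\ext^nM]=[\ext^nH(L)]$ in $\GW^\pm(X)$.
\end{lem}
\begin{proof}
Let $F^i\subset\ext^nM$ be the image of $\ext^iL\otimes\ext^{n-i}M$. These are subbundles, and the form identifies $M/L$ with $L^\vee$, so that $F^i/F^{i+1}=\ext^iL\otimes\ext^{n-i}L^\vee$. The form on $\ext^nM$ is given by Gram determinants, hence $F^i$ and $F^j$ are orthogonal when $i+j>n$. Counting ranks gives $(F^i)^\perp=F^{n+1-i}$.

Let $l=\lfloor n/2\rfloor$. Then $F^{l+1}$ is a sublagrangian, whose class in $K_0(X)$ depends only on $L$. If $n$ is odd, it is a Lagrangian. If $n$ is even, its orthogonal is $F^l$, and the induced form on $\ext^lL\otimes\ext^lL^\vee$ is given by determinants of block matrices
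\[
\begin{pmatrix}0&P\\Q&R\end{pmatrix},
\]
where $P,Q$ come from the pairing of $L$ with $L^\vee$. Such a determinant does not depend on $R$. In both cases \eqref{eq:sublag} shows that $[\ext^nM]$ depends only on $L$ and on the sign of $M$.
\end{proof}

\begin{thm}\label{thm:lambda}
For every algebraic stack $X$, the operations $\lambda^n[M]=[\ext^nM]$ make $\GW^\pm(X)$ a $\lambda$-ring.
\end{thm}
\begin{proof}
The series $\sum_n[\ext^nM]z^n$ is multiplicative for orthogonal sums. By Lemma~\ref{lem:metabolic} it defines a group morphism from $\GW^\pm(X)$ to $1+z\GW^\pm(X)[[z]]$, which sends $1$ to $1+z$. It remains to prove that
\[
\lambda^n(xy)=P_n(\lambda^1x,\dots,\lambda^nx,\lambda^1y,\dots,\lambda^ny),\qquad\lambda^i(\lambda^jx)=Q_{i,j}(\lambda^1x,\dots,\lambda^{ij}x),
\]
where $P_n,Q_{i,j}$ are the usual universal polynomials. It suffices to do so for $x,y$ in a set of additive generators \cite[Appendix~A]{FH}, so we may assume that they are classes of forms.

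By Lemma~\ref{lem:eval}, it is then enough to prove the corresponding identities for the form $\ext^n(V_1\otimes V_2)$ in $\GW(\Pc_{(n,n)})$ and for the form $\ext^i(\ext^jV_1)$ in $\GW(\Pc_{(ij)})$. These two forms, and the tensor products of exterior powers occurring on the right-hand sides, have orthonormal bases of weight vectors. Their images under $\ch$ are therefore their ordinary characters, with coefficients in $\ZZ\subset B$. The identities hold for ordinary characters by the definition of $P_n$ and $Q_{i,j}$. We conclude by Theorem~\ref{thm:poly}.
\end{proof}

\begin{rem}
The proof works unchanged with skew-symmetric forms in place of alternating ones. Applied to quotient stacks, the theorem covers equivariant forms. Applied to the gerbe of square roots of a line bundle $\mathcal L$, it shows that $\GW^\pm(X)\oplus\GW^\pm(X,\mathcal L)$ is a $\lambda$-ring.
\end{rem}

As in any $\lambda$-ring, we obtain Adams operations $\psi^n$ for $n\geq1$. They are ring endomorphisms of $\GW^\pm(X)$, and $\psi^m\psi^n=\psi^{mn}$ \cite[\S5]{AT}. If $V$ is a symplectic bundle of rank two, its form gives an isometry $\ext^2V\simeq\langle1\rangle$. Newton's formula then yields
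\begin{equation}\label{eq:rank2}
\psi^n[V]=C_n([V]),
\end{equation}
where $C_n$ is the Chebyshev polynomial of Appendix~\ref{app}.

\section{The cooperations}\label{sec:coop}

Consider the commutative graded ring $\Gamma=(\KQ\wedge\KQ)^*(\ZZ)$. We view $\KQ\wedge\KQ$ as a $\KQ$-algebra through the left factor, so that $\Gamma$ is a $\Kc$-algebra. The image of a $\KQ$-cohomology class $x$ under the inclusion of the right factor is written $x_R$. We have $e_R=e$, because $e$ comes from the sphere spectrum.

By \ref{K2}, there are unique elements $v_k\in\Gamma^{1-k}$ such that, for every $m$,
\begin{equation}\label{eq:v}
u_R=\sum_{k\geq0}v_kb^k\quad\text{in }(\KQ\wedge\KQ)^*(\HP^m)=\Gamma[b]/(b^{m+1}).
\end{equation}
Clearly $v_0=\tau_R$. On $\HP^1\simeq S^{4,2}$, the class $b$ is a $B$-multiple of the suspension of $1$, so it comes from the sphere spectrum. Hence $b_R=b$ on $\HP^1$, which means that $v_1=1$.

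\begin{lem}\label{lem:flat}
\begin{enumerate}[label={(\roman*)}]
\item The $\Kc$-module $\Gamma$ is flat. For $E$ and $X$ as in \ref{K2}, the natural map
\[
E^{*,*}(X)\otimes_\Kc\Gamma\to(E\wedge\KQ)^{*,*}(X)
\]
is bijective.
\item The $\Kc$-module $\Gamma$ is generated by the elements $\gamma_R^iv_k$, for $i\in\ZZ$ and $k\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Consider the spectra $Z$ such that $(\KQ\wedge Z)^*(\ZZ)$ is flat, and such that the map
\[
E^{*,*}(X)\otimes_\Kc(\KQ\wedge Z)^*(\ZZ)\to(E\wedge Z)^{*,*}(X)
\]
is bijective. They include $\Sigma^\infty\HGr(r,m)_+$, by \ref{K2}(b) and duality. They are closed under sums, retracts, filtered colimits and $\Sigma^{\pm(4,2)}$. So they include $\KQ$, by \ref{K3}.

(ii) A class $x\in\KQ^*(X)$ induces a map $x_*$ from the $\KQ$-homology of $X$ to $\Gamma$. This map is additive in $x$, and $(\gamma x)_*=\gamma_Rx_*$. By \ref{K3}, the module $\Gamma$ is generated by the images of the maps $\gamma_R^kx_*$, for $x=[U]+(i-r)\tau$ on $\HGr(r,2r)$.

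Choose $p\colon Y\to\HGr(r,2r)$ as in \ref{K2}(c). It is surjective on $\KQ$-homology. The class $p^*x$ is an integral combination of pullbacks of $u$ along morphisms $Y\to\HP^l$, the class $\tau$ being the pullback along a constant morphism. So the image of $x_*$ lies in that of $u_*$. The latter is generated by the $v_k$, as one sees by pairing \eqref{eq:v} with the basis dual to the powers of $b$.
\end{proof}

Let $\Gamma_+$ and $\Gamma_-$ be the rings $\Gamma\otimes_\Kc\QQ$ formed using $\chi_+$ and $\chi_-$. The maps $\chi_+,\chi_-$ define a graded embedding of $\Kc$ into $(\QQ\times\QQ)[x^{\pm1}]$, where $x$ has degree one. By flatness we get a graded embedding
\begin{equation}\label{eq:embed}
\Gamma\subset(\Gamma_+\times\Gamma_-)[x^{\pm1}].
\end{equation}
In $\Gamma_+$ we have $\tau_R^2=4\gamma_R$, so $\tau_R$ is invertible, and we set $t=2/\tau_R$. In $\Gamma_-$ the relation $e\tau_R=\tau_R$ gives $\tau_R=0$, and we set $t=\gamma_R^{-1}$. The Laurent polynomials $c_k,s_j$ and the operator $\Delta$ used below are defined in Appendix~\ref{app}.

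\begin{prop}\label{prop:formulas}
In $\Gamma_+$ we have $\gamma_R=t^{-2}$ and $v_k=c_k(t)$. In $\Gamma_-$ we have $\gamma_R=t^{-1}$, $v_{2j}=0$ and $v_{2j+1}=s_j(t)$.
\end{prop}
\begin{proof}
The formulas for $\gamma_R$ are clear. We apply $-\otimes_\Kc\QQ$, through $\chi_+$ or $\chi_-$, to all $(\KQ\wedge\KQ)$-cohomology rings. Thus $b=u-2$ in the first case and $b=u$ in the second. Let $g=\sum v_kb^k$.

Fix $m$, and let $X=\HP^m\times\HP^1\times\HP^1$. Write $U_i,u_i,b_i$ for the pullbacks of $U,u,b$ from the three factors. The symplectic bundle $V=U_1\otimes U_2\otimes U_3$ has class $\gamma^{-1}u_1u_2u_3$. Choose $p\colon Y\to X$ as in \ref{K2}(c), with $l\geq m+2$. Then $p^*V$ is the sum of four pullbacks of $U$ from $\HP^l$, whose classes we call $w_1,\dots,w_4$. Theorem~\ref{thm:lambda} and \eqref{eq:rank2} give two expressions for $\psi^n(p^*V)$, namely
\[
\sum_{i=1}^4C_n(w_i)=p^*\big(C_n(u_1)C_n(u_2)C_n(u_3)\big).
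\]
This also holds for $n=0$, since $C_0=2$.

Let $g_l$ be the truncation of $g$ after the term $b^l$. It is a polynomial in $u$, so we may write $g_l=\sum a_nC_n$ with $a_n\in\Gamma_\pm$. By \eqref{eq:v}, we have
\[
[V]_R=\gamma_R^{-1}g_l(u_1)g_l(u_2)g_l(u_3),\qquad p^*[V]_R=\sum_{i=1}^4g_l(w_i).
\]
The map $p^*$ is split injective and $\Kc$-linear, so it remains injective after our base change. Therefore
\begin{equation}\label{eq:functional}
\gamma_R^{-1}g_l(u_1)g_l(u_2)g_l(u_3)=\sum_na_nC_n(u_1)C_n(u_2)C_n(u_3)
\end{equation}
in $\Gamma_\pm[b_1,b_2,b_3]/(b_1^{m+1},b_2^2,b_3^2)$.

Over $\Gamma_+$, set $b_3=0$ and take the coefficient of $b_2$. Since $v_0=2/t$ and $v_1=1$, the left-hand side gives $2t\,g_l(u_1)$. Since $C_n(2)=2$ and $C_n'(2)=n^2$, the right-hand side gives
\[
2\sum_na_nn^2C_n(u_1)=2(\Delta g_l)(u_1).
\]
As $m$ is arbitrary, we obtain $\Delta g=tg$.

Over $\Gamma_-$, take the coefficient of $b_2b_3$. The left-hand side gives $t\,g_l(u_1)$. The right-hand side gives
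\[
\sum_na_nC_n'(0)^2C_n(u_1)=\sum_{n\text{ odd}}a_nn^2C_n(u_1),
\]
which is $\Delta$ applied to the odd part of $g_l$. As $m$ is arbitrary and $t$ is invertible, the series $g$ is odd and $\Delta g=tg$.

In both cases we conclude by Lemma~\ref{lem:ode}.
\end{proof}

\begin{lem}\label{lem:transc}
Each of $\Gamma_+$ and $\Gamma_-$ is the ring of Laurent polynomials $\QQ[t^{\pm1}]$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:flat} and Proposition~\ref{prop:formulas}, the ring $\Gamma_\pm$ is a quotient of $\QQ[t^{\pm1}]$. If it is a proper quotient, then $P(\gamma_R)=0$ in $\Gamma_\pm$ for some nonzero integer polynomial $P=\sum p_jz^j$. By \eqref{eq:embed}, this implies
\begin{equation}\label{eq:relation}
(1\pm e)\sum_jp_j\gamma^{-j}\gamma_R^j=0\quad\text{in }\Gamma^0.
\end{equation}

Let $\rho_+$ and $\rho_-$ be the rationalized complex and real realization functors. They are symmetric monoidal functors from $\SH(\ZZ)$ to the derived category of $\QQ$, and $\rho_\pm(e)=\pm1$. The ring $\rho_+\KQ$ is nonzero, since it maps to rational complex $K$-theory. The ring $\rho_-\KQ$ is nonzero as well. Indeed, real realization is an equivalence on the part of $\SH(\RR)_\QQ$ where $e=-1$ \cite{Ba}, and $1-e$ is not torsion in $\GW^+(\RR)$.

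So $\rho_\pm(\gamma)$ is a unit of nonzero degree in a nonzero graded $\QQ$-algebra. By the K\"unneth formula, the elements $\rho_\pm(\gamma)^{-j}\otimes\rho_\pm(\gamma)^j$ are linearly independent. This contradicts \eqref{eq:relation}.
\end{proof}

\begin{thm}\label{thm:coop}
There is an isomorphism of graded $\Kc$-algebras $\Kc\otimes N\simeq\Gamma$, sending $f\in N$ to the element of $\Gamma^0$ whose image in both $\Gamma_+$ and $\Gamma_-$ is $f(t)$. Any $\ZZ$-basis of $N$ is a basis of the $\KQ$-module $\KQ\wedge\KQ$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:transc}, both $\Kc\otimes N$ and $\Gamma$ are graded subrings of the right-hand side of \eqref{eq:embed}. By periodicity it suffices to compare them in degrees $0$ and $1$. In these degrees, the ring $\Kc\otimes N$ consists of
\[
\Kc^0\otimes N=\{(f,f')\in N\times N:f-f'\in2N\},\qquad\Kc^1\otimes N=2N\times0.
\]
Recall that $v_k$ has degree $1-k$. By Lemma~\ref{lem:flat} and Proposition~\ref{prop:formulas}, the groups $\Gamma^0$ and $\Gamma^1$ are generated by the following pairs, for $i\in\ZZ$ and $j\geq0$:
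\begin{align*}
\Gamma^0:&\quad(t^{2i}c_{2j+1},\,\pm t^is_j),\quad(2t^{2i}c_{2j},\,0);\\
\Gamma^1:&\quad(t^{2i}c_{2j},\,0),\quad(2t^{2i}c_{2j+1},\,0).
\end{align*}
Lemma~\ref{lem:span}(i) shows that all these pairs lie in $\Kc\otimes N$.

Conversely, both groups contain all the pairs $(2t^{2i}c_k,0)$; in $\Gamma^0$ and for odd $k$, add the two choices of sign. By Lemma~\ref{lem:span}(ii), both groups contain $2N\times0$, and the second projection $\Gamma^0\to N$ is surjective. This proves the first statement.

The group $N$ is free by Lemma~\ref{lem:N}(i). A basis defines a map $\bigoplus\KQ\to\KQ\wedge\KQ$. By Lemma~\ref{lem:flat}(i), it is bijective on the cohomology of every smooth scheme of finite type, so it is an equivalence.
\end{proof}

\begin{cor}
For every qcqs scheme $S$, the group of stable operations $\KQ_S\to\Sigma^{p,q}\KQ_S$ is $\Hom(N,\KQ^{p,q}(S))$.\qed
\end{cor}

\section{The stable Adams operations}\label{sec:stable}

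\subsection{Ring morphisms out of \texorpdfstring{$\KQ$}{KQ}}

Let $S$ be a qcqs scheme, let $E\in\SH(S)$ be an $E_\infty$-ring, and let $\iota\colon\KQ_S\to E$ be a ring morphism. We do not assume that $\iota$ is $E_\infty$. Write $\pi_jE=E^{-j,0}(S)$. Any morphism $\phi\colon\KQ_S\to E$ gives a $\Kc$-linear map $\tilde\phi\colon\Gamma\to E^*(S)$, induced by $\iota\wedge\phi$ and the product of $E$. By construction,
\begin{equation}\label{eq:tilde}
\phi(x)=\tilde\phi(x_R)\ \text{ for }x\in\Kc,\qquad\phi(u)=\sum_k\tilde\phi(v_k)b^k.
\end{equation}

\begin{thm}\label{thm:maps}
\begin{enumerate}[label={(\roman*)}]
\item The map $\phi\mapsto\tilde\phi|_N$ is a bijection $[\KQ_S,E]\to\Hom(N,\pi_0E)$. It identifies ring morphisms $\KQ_S\to E$ with ring morphisms $N\to\pi_0E$.
\item Every ring morphism $\KQ_S\to E$ lifts to an $E_\infty$-morphism. The homotopy classes of $E_\infty$-morphisms lifting it are in bijection with $\Ext^1_\ZZ(\QQ,\pi_1E)$.
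\end{enumerate}
\end{thm}
\begin{proof}
Replacing $E$ by its direct image, we may assume that $S=\Spec\ZZ$. By Lemma~\ref{lem:flat}(i) and Theorem~\ref{thm:coop}, the $E$-module $E\wedge\KQ$ is free on any basis of $N$, and $\pi_0(E\wedge\KQ)=\pi_0E\otimes N$ as a ring.

(i) Morphisms $\KQ\to E$ are the same as $E$-linear morphisms $E\wedge\KQ\to E$, whence the bijection. In the same way $[\KQ\wedge\KQ,E]=\Hom(N\otimes N,\pi_0E)$. So $\phi$ is multiplicative and unital if and only if $\tilde\phi|_N$ is.

(ii) Let $\mathbb S$ be the motivic sphere spectrum. Consider the ordinary connective $E_\infty$-rings
\[
R=\tau_{\geq0}\map(\mathbb S,E),\qquad A=\tau_{\geq0}\map(\mathbb S,E\wedge\KQ).
\]
Since $\mathbb S$ is compact, $A$ is a free $R$-module on any basis of $N$. Hence the morphism of $E_\infty$-algebras $E\otimes_RA\to E\wedge\KQ$ is an equivalence. By adjunction, and because $A$ is connective,
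\[
\Map_{E_\infty}(\KQ,E)\simeq\Map_{E\text{-alg}}(E\wedge\KQ,E)\simeq\Map_{R\text{-alg}}(A,R).
\]

We next compute the $E_\infty$-cotangent complex $\LL_{N/\ZZ}$, using its standard properties \cite[\S\S7.3, 7.5]{Lurie}. For a prime $p$, every element of $N/p$ satisfies $f^p=f$ by Lemma~\ref{lem:N}(ii). So $N/p$ is a filtered union of finite products of copies of $\FF_p$. As $N$ is flat over $\ZZ$, we get $\LL_{N/\ZZ}\otimes\FF_p=\LL_{(N/p)/\FF_p}=0$. Thus $\LL_{N/\ZZ}$ is rational, and
\[
\LL_{N/\ZZ}\simeq\LL_{\QQ[t^{\pm1}]/\QQ}\simeq N\otimes\QQ.
\]
Now $A\otimes_R\pi_0R=\pi_0A=\pi_0R\otimes N$. By base change, for every $\pi_0A$-module $M$ we have
\[
\map_A(\LL_{A/R},M)\simeq\map_N(\LL_{N/\ZZ},M)\simeq\map_\ZZ(\QQ,M).
\]

The space $\Map_{R\text{-alg}}(A,R)$ is the limit of the spaces $X_j=\Map_{R\text{-alg}}(A,\tau_{\leq j}R)$. The space $X_0$ is the discrete set of ring morphisms $N\to\pi_0E$. For $j\geq1$, the algebra $\tau_{\leq j}R$ is a square-zero extension of $\tau_{\leq j-1}R$ by $\Sigma^j\pi_jE$ \cite[\S7.4.1]{Lurie}. The obstruction to lifting a point of $X_{j-1}$ to $X_j$ therefore lies in $\Ext_\ZZ^{j+1}(\QQ,\pi_jE)$, which is zero. The space of lifts is equivalent to $\Map_\ZZ(\QQ,\Sigma^j\pi_jE)$.

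For $j=1$, the set of components of this space is $\Ext^1_\ZZ(\QQ,\pi_1E)$. For $j\geq2$ it is connected, so $X_j\to X_{j-1}$ is bijective on $\pi_0$ and surjective on $\pi_1$. Hence $\pi_0\lim X_j=\pi_0X_1$, and the statement follows from (i).
\end{proof}

\begin{cor}\label{cor:unique}
Let $E\in\SH(S)$ be an $E_\infty$-ring. Every isomorphism of ring spectra $\KQ_S\to E$ lifts to an equivalence of $E_\infty$-rings.\qed
\end{cor}

\subsection{The operations and their classification}

We apply Theorem~\ref{thm:maps} over $\ZZ$ to $E=\KQ[\frac1n]$, with $\iota$ the localization map. Then $\pi_0E=B[\frac1n]$. The group $\pi_1E$ is finite by \ref{K1}, so that $\Ext^1_\ZZ(\QQ,\pi_1E)=0$. Every ring morphism $\KQ\to\KQ[\frac1n]$ thus has exactly one $E_\infty$-lift up to homotopy.

\begin{df}
For $n\geq1$, the \emph{stable Adams operation}
\[
\Psi^n\colon\KQ\to\KQ\big[\tfrac1n\big]
\]
is the $E_\infty$-morphism corresponding to the ring morphism $N\to B[\frac1n]$, $f\mapsto f(n^2)$. Over any qcqs scheme, it is defined by pullback.
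\end{df}

A ring morphism $\KQ\to\KQ[\frac1n]$ is the same thing as a ring endomorphism of $\KQ[\frac1n]$. Let $G_n$ be the group of positive units of $\Zn$.

\begin{thm}\label{thm:endo}
Let $n\geq1$. Every ring endomorphism of $\KQ[\frac1n]$ over $\ZZ$ is invertible, and has a unique $E_\infty$-lift up to homotopy. These endomorphisms form a group isomorphic to $G_n$ if $n$ is odd, and to $G_n\times G_n$ if $n$ is even. The operation $\Psi^n$ corresponds to $n$, respectively to $(n,n)$. We have
\begin{equation}\label{eq:values}
\Psi^n(\tau)=n^{-2}\tau,\qquad\Psi^n(\gamma^{-1})=n^2\Big(1+\frac{n^2-1}2h\Big)\gamma^{-1},
\end{equation}
and $\Psi^m\circ\Psi^n\simeq\Psi^{mn}$ as $E_\infty$-morphisms $\KQ\to\KQ[\frac1{mn}]$.
\end{thm}
\begin{proof}
Let $\phi$ be a ring endomorphism. By Lemma~\ref{lem:N}(iii), the morphism $\chi_\pm\circ\tilde\phi\colon N\to\Zn$ is the evaluation at $a_\pm^2$, for a unique $a_\pm\in G_n$. The pair $(a_+,a_-)$ determines $\phi$, by Theorem~\ref{thm:maps}(i).

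If $n$ is even, then $B[\frac1n]=\Zn\times\Zn$, and every pair occurs. If $n$ is odd, the two morphisms $\chi_\pm\circ\tilde\phi$ agree modulo $2$. Then Lemma~\ref{lem:N}(iv), applied to $\ZZ_{(2)}$, shows that $a_+=a_-$. Every such pair occurs, since $\Zn\subset B[\frac1n]$.

By \eqref{eq:tilde} and Proposition~\ref{prop:formulas}, we have $\phi(\tau)=a_+^{-2}\tau$ and $\phi(\gamma)=c\gamma$, where $c\in B[\frac1n]$ has rank $a_+^{-4}$ and signature $a_-^{-2}$. This gives \eqref{eq:values}. Since $\phi$ is $B$-linear, it also shows that composition of endomorphisms multiplies the pairs $(a_+,a_-)$. The remaining statements follow, using the uniqueness of $E_\infty$-lifts.
\end{proof}

In particular, the identity is the only ring endomorphism of $\KQ$ over $\ZZ$.

\begin{rem}\label{rem:singular}
Let $X$ be any qcqs scheme. Its Karoubi-localizing homotopy symmetric Grothendieck--Witt groups need not be homotopy invariant. By \cite[Theorem~1.1]{HL}, they are nevertheless represented by the pullback of $\KQ$, provided the pullback is taken in the category of non-$\mathbb A^1$-invariant motivic spectra. So $\Psi^n$ acts on these groups after inverting $n$, in all degrees and for all shifts.
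\end{rem}

\subsection{Comparison with the other constructions}

Following \cite{FH}, set $n^*=n$ for odd $n$, and $n^*=\frac n2h$ for even $n$. In the even case, inverting $n^*$ amounts to inverting $n$ and setting $e=1$. Let
\[
\omega_n=C_n'(\tau)\in\GW^\pm(\ZZ).
\]
If $n$ is odd, then $\omega_n\in B$ has rank $n^2$ and signature $\pm n$. If $n$ is even, then $\omega_n=\frac{n^2}2\tau$. In both cases, inverting $\omega_n$ is equivalent to inverting $n^*$.

\begin{prop}\label{prop:unstable}
Let $X$ be a qcqs scheme with an ample family of line bundles. In the ring $\KQ^*(X)[\frac1{n^*}]/(\gamma-1)$ we have
\[
\Psi^n(y)=\psi^n(y)\ \text{ for }y\in\GW^+(X),\qquad\Psi^n(y)=\omega_n^{-1}\psi^n(y)\ \text{ for }y\in\GW^-(X).
\]
Here $\Psi^n$ is applied to the class of $y$ in $\KQ^0(X)$, respectively $\KQ^1(X)$.
\end{prop}
\begin{proof}
First let $y=u$ on $\HP^m$. The coefficients of the powers of $b$ on both sides are homogeneous. They are thus detected by $\chi_+$ if $n$ is even, and by $\chi_+$ and $\chi_-$ if $n$ is odd. By \eqref{eq:tilde}, Proposition~\ref{prop:formulas} and \eqref{eq:cheb},
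\[
\chi_+\Psi^n(u)=\frac{C_n(u)}{C_n'(2)},\qquad\chi_-\Psi^n(u)=\frac{C_n(u)}{C_n'(0)}\quad\text{($n$ odd)}.
\]
In view of \eqref{eq:rank2}, this is the required formula.

Both sides are additive and natural, so \ref{K2}(c) gives the formula for $U$ on $\HGr(r,m)$. It follows for all symplectic bundles on affine schemes. By the Jouanolou--Thomason lemma \cite[\S4]{Weibel}, there is an affine scheme which is a torsor under a vector bundle over $X$. Homotopy invariance then gives the formula for all $y\in\GW^-(X)$.

Now let $y\in\GW^+(X)$, and consider $yb\in\GW^-(X\times\HP^1)$. On $\HP^1$ we have $\Psi^n(b)=b$ and $\psi^n(b)=C_n(u)-C_n(\tau)=\omega_nb$. Both $\Psi^n$ and $\psi^n$ are multiplicative, the latter by Theorem~\ref{thm:lambda}. Hence
\[
\Psi^n(y)\,b=\Psi^n(yb)=\omega_n^{-1}\psi^n(y)\psi^n(b)=\psi^n(y)\,b.
\]
We conclude because multiplication by $b$ is injective on classes coming from $X$.
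\end{proof}

\begin{rem}
The localization in Proposition~\ref{prop:unstable} cannot be improved. Let $E$ be a $\KQ$-algebra, and let $\phi\colon\KQ\to E$ be a ring morphism which agrees with $\psi^n$ on the class $y=\gamma^{-1}b_1b_2$ of $\GW^+(\HP^1\times\HP^1)$. Then $\phi(y)=\phi(\gamma)^{-1}\gamma y$ is a unit multiple of $y$, while $\psi^n(y)=\omega_n^2y$. So $n^*$ is invertible in $E$.
\end{rem}

Over $\Zh$ we identify, as usual, $\KQ$ with the ring spectrum used in \cite{FH} and \cite{BH}.

\begin{prop}\label{prop:compare}
The following statements hold in the homotopy category.
\begin{enumerate}[label={(\roman*)}]
\item Over $\ZZ$, the forgetful morphism $\KQ\to\KGL$ intertwines $\Psi^n$ with Riou's operation $\KGL\to\KGL[\frac1n]$.
\item Over $\Zh$, the composite of $\Psi^n$ with $\KQ[\frac1n]\to\KQ[\frac1{n^*}]$ is the operation of Fasel--Haution.
\item Over $\Zh$, and for odd $n$, the operation $\Psi^n$ is that of Bachmann--Hopkins.
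\end{enumerate}
\end{prop}
\begin{proof}
In each case we compare two ring morphisms $\phi,\phi'$ from $\KQ$ to an $E_\infty$-ring $E$. The ring $\pi_0E$ is either $\Zn$, or $\GW^+(\Zh)[\frac1n]$ with $n$ odd.

Both morphisms multiply $\gamma$ by an element of rank $n^{-4}$. For $\Psi^n$ this is \eqref{eq:values}. Riou's operation multiplies the Bott element of $\KGL$ by $n$ \cite[\S5.3]{Riou}. The Fasel--Haution operation sends $\gamma$ to $\omega(n)^{-2}\gamma^n$, where $\omega(n)$ has rank $n^2$ \cite[\S\S5.3, 5.5]{FH}. The Bachmann--Hopkins operation multiplies $\gamma^{-1}$ by $n^2n_\epsilon^2$, where $n_\epsilon$ has rank $n$ \cite[Theorem~3.1]{BH}.

By Lemma~\ref{lem:N}(iii), the composite of $\tilde\phi|_N$ with the rank is the evaluation at some $a^2$ with $a\in G_n$. Proposition~\ref{prop:formulas} gives $a^{-4}=n^{-4}$, so $a=n$. The same holds for $\phi'$. If $\pi_0E=\Zn$, we conclude by Theorem~\ref{thm:maps}(i).

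Otherwise, recall that $\GW^+(\Zh)\simeq\ZZ^2\oplus\ZZ/2$ is additively generated by $\langle\pm1\rangle$ and $\langle\pm2\rangle$. So $\pi_0E$ embeds in $\GW^+(\Zh)\otimes\ZZ_{(2)}$. This is a noetherian local ring, whose residue map is the rank modulo $2$. Lemma~\ref{lem:N}(iv) shows that $\tilde\phi$ and $\tilde\phi'$ agree on $N$, hence $\phi=\phi'$.
\end{proof}

\appendix

\section{Chebyshev and numerical polynomials}\label{app}

The results of this appendix are classical in substance; compare \cite{AHS,AC}. Define $C_n\in\ZZ[u]$ by $C_n(z+z^{-1})=z^n+z^{-n}$. Then $C_0=2$, and for $n\geq1$ the polynomial $C_n$ is monic of degree $n$. It has the parity of $n$. Moreover $C_n(2)=2$ and $C_n'(2)=n^2$, while $C_n'(0)$ is $(-1)^{(n-1)/2}n$ for odd $n$ and $0$ for even $n$. Under $u=z+z^{-1}$, the operator
\[
\Delta=(u^2-4)\frac{d^2}{du^2}+u\frac d{du}
\]
becomes $(z\frac d{dz})^2$, so $\Delta C_n=n^2C_n$. Set $c_0=2/t$ and, for $k\geq1$ and $j\geq0$,
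\[
c_k=\frac2{(2k)!}\prod_{i=1}^{k-1}(t-i^2),\qquad s_j=\frac1{4^j(2j+1)!}\prod_{i=1}^j\big((2i-1)^2-t\big).
\]

\begin{lem}\label{lem:ode}
Let $t$ be a unit in a $\QQ$-algebra. The only solution of $\Delta g=tg$ which is a power series in $b=u-2$ with linear coefficient $1$ is $\sum c_k(t)b^k$. The only solution which is an odd power series in $u$ with linear coefficient $1$ is $\sum s_j(t)u^{2j+1}$.
\end{lem}
\begin{proof}
We have $\Delta b^k=k^2b^k+2k(2k-1)b^{k-1}$ and $\Delta u^k=k^2u^k-4k(k-1)u^{k-2}$. For the coefficients $g_k$ of $g$, the equation thus reads, respectively,
\[
(2k+1)(2k+2)g_{k+1}=(t-k^2)g_k,\qquad4(k+1)(k+2)g_{k+2}=(k^2-t)g_k.
\]
The stated series are the unique solutions of these recurrences of the required kind.
\end{proof}

In particular, for $n\geq1$,
\begin{equation}\label{eq:cheb}
C_n(2+b)=n^2\sum_kc_k(n^2)b^k,\qquad C_n(u)=C_n'(0)\sum_js_j(n^2)u^{2j+1}\quad\text{($n$ odd)}.
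\end{equation}
By continuity, $f\in\QQ[t^{\pm1}]$ lies in $N$ if and only if $f(a^2)\in\ZZ_p$ for every prime $p$ and every $a\in\ZZ_p^\times$. It is enough to test odd positive integers $a$ prime to $p$, as these are dense in $\ZZ_p^\times$. An element $f\in N$ lies in $2N$ if and only if $f(n^2)\in2\ZZ_{(2)}$ for all odd $n$.

\begin{lem}\label{lem:span}
\begin{enumerate}[label={(\roman*)}]
\item The elements $t^{\pm1}$, $c_k$ and $s_j$ lie in $N$. The elements $t-1$, $c_{2j}$ and $c_{2j+1}-s_j$ lie in $2N$.
\item The group $N$ is generated by the $t^{2i}c_k$, for $i\in\ZZ$ and $k\geq0$. It is also generated by the $t^is_j$, for $i\in\ZZ$ and $j\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The claims about $t$ are clear, and $c_k,s_j\in N$ by \eqref{eq:cheb}. For odd $n$, the integers $n^2$ and $C_n'(0)$ are odd, and $C_n(2+b)\equiv C_n(b)\pmod2$. Comparing coefficients in \eqref{eq:cheb} gives the congruences.

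(ii) Let $f\in N$. For a large odd integer $d$, the element $F=t^df$ is a polynomial with $F(0)=0$ and $F(n^2)\in\ZZ$ for all $n\geq1$. Indeed, only finitely many primes $p$ divide the denominators of the coefficients of $f$. The factor $n^{2d}$ clears the denominator at $p$ when $p$ divides $n$, and $f(n^2)$ is $p$-integral otherwise.

For degree reasons we may write $F=\sum_{k\geq1}a_k\,tc_k$ with $a_k\in\QQ$. By \eqref{eq:cheb}, the value of $tc_k$ at $n^2$ is the coefficient of $b^k$ in $C_n(2+b)$. For $n,k\geq1$ these values form a unitriangular integer matrix. So all $a_k$ are integers, and $f$ is an integral combination of the $t^{1-d}c_k$.

Similarly, write $F=\sum_ja'_js_j$ with $a_j'\in\QQ$. For odd $n$, the integer $C_n'(0)F(n^2)$ is the sum of the $a'_j$ multiplied by the coefficients of $u^{2j+1}$ in $C_n$. These coefficients again form a unitriangular integer matrix, so all $a'_j$ are integers.
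\end{proof}

\begin{lem}\label{lem:N}
\begin{enumerate}[label={(\roman*)}]
\item The abelian group $N$ is free, and $N\otimes\QQ=\QQ[t^{\pm1}]$.
\item For every prime $p$ and every $f\in N$, we have $f^p-f\in pN$.
\item The ring morphisms $N\to\Zn$ are the evaluations at $t=a^2$, for $a$ a positive unit of $\Zn$.
\item Let $R$ be a noetherian local ring whose maximal ideal $\mathfrak m$ contains $2$. Two ring morphisms $N\to R$ which agree modulo $\mathfrak m$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The second claim holds because $\ZZ[t^{\pm1}]\subset N$. Let $N_d\subset N$ consist of the elements involving only the $t^i$ with $|i|\leq d$. Interpolating at the squares of $2d+1$ distinct powers of $2$, and then of $3$, shows that the coefficients of the elements of $N_d$ have bounded denominators. So $N_d$ is finitely generated. The quotients $N_{d+1}/N_d$ are torsion-free, hence free, and so $N=\bigcup N_d$ is free.

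(ii) This follows from the $p$-adic description of $N$ and Fermat's little theorem.

(iii) By the $p$-adic description, these evaluations take values in $\Zn$. Conversely, a ring morphism is the evaluation at a unit $q$ of $\Zn$. For every odd prime $p$ we have $(t^{(p-1)/2}-1)/p\in N$. So $q$ is a square modulo all but finitely many primes, hence is the square of a rational number.

(iv) Let $\alpha,\alpha'$ be the two morphisms, let $\delta=\alpha-\alpha'$, and let $J$ be the ideal generated by $\delta(N)$. For $f\in N$, write $f^2-f=2f'$ with $f'\in N$, using (ii). Then
\[
\delta(f)\big(\alpha(f)+\alpha'(f)-1\big)=2\delta(f').
\]
The second factor on the left is congruent to $-1$ modulo $\mathfrak m$, so it is a unit. Thus $J=2J$, and $J=0$ by Nakayama's lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~F. Adams and F.~W. Clarke, \emph{Stable operations on complex $K$-theory}, Illinois J. Math. 21 (1977), 826--829.

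\bibitem{AHS} J.~F. Adams, A.~S. Harris and R.~M. Switzer, \emph{Hopf algebras of cooperations for real and complex $K$-theory}, Proc. London Math. Soc. 23 (1971), 385--408.

\bibitem{An} A. Ananyevskiy, \emph{Stable operations and cooperations in derived Witt theory with rational coefficients}, Ann. K-Theory 2 (2017), 517--560.

\bibitem{AT} M.~F. Atiyah and D.~O. Tall, \emph{Group representations, $\lambda$-rings and the $J$-homomorphism}, Topology 8 (1969), 253--297.

\bibitem{Ba} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. 154 (2018), 883--917.

\bibitem{BH} T. Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{BR} A. Baker and B. Richter, \emph{On the $\Gamma$-cohomology of rings of numerical polynomials and $E_\infty$ structures on $K$-theory}, Comment. Math. Helv. 80 (2005), 691--723.

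\bibitem{BOQ} W. Balderrama, K. Ormsby and J.~D. Quigley, \emph{A motivic analogue of the $K(1)$-local sphere spectrum}, arXiv:2307.13512.

\bibitem{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem{CDH} B. Calm\`es, E. Dotto, Y. Harpaz, F. Hebestreit, M. Land, K. Moi, D. Nardin, T. Nikolaus and W. Steimle, \emph{Hermitian $K$-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem{CHN} B. Calm\`es, Y. Harpaz and D. Nardin, \emph{A motivic spectrum representing hermitian $K$-theory}, arXiv:2402.15136.

\bibitem{DF} F. D\'eglise and J. Fasel, \emph{The Borel character}, J. Inst. Math. Jussieu 22 (2023).

\bibitem{FH} J. Fasel and O. Haution, \emph{The stable Adams operations on Hermitian $K$-theory}, arXiv:2005.08871.

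\bibitem{FS} E.~M. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.

\bibitem{Green} J.~A. Green, \emph{Polynomial representations of $\mathrm{GL}_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{HKT} T. Harris, B. K\"ock and L. Taelman, \emph{Exterior power operations on higher $K$-groups via binary complexes}, arXiv:1607.01685.

\bibitem{HL} M. Hoyois and M. Land, \emph{Grothendieck--Witt theory of derived schemes}, arXiv:2508.08905.

\bibitem{KR} K.~Arun Kumar and O. R\"ondigs, \emph{A cellular absolute motivic ring spectrum representing Hermitian $K$-theory}, arXiv:2411.14857.

\bibitem{Lurie} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{Morris} J. Morris, \emph{On the ring of cooperations for real hermitian $K$-theory}, arXiv:2506.16672; \emph{Rings of cooperations for hermitian $K$-theory over finite fields}, arXiv:2509.02786.

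\bibitem{NSO} N. Naumann, M. Spitzweck and P.~A. {\O}stv{\ae}r, \emph{Existence and uniqueness of $E_\infty$ structures on motivic $K$-theory spectra}, J. Homotopy Relat. Struct. 10 (2015), 333--346.

\bibitem{PW1} I. Panin and C. Walter, \emph{Quaternionic Grassmannians and Borel classes in algebraic geometry}, arXiv:1011.0649.

\bibitem{PW2} I. Panin and C. Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

\bibitem{Riou} J. Riou, \emph{Algebraic $K$-theory, $\mathbf A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010), 229--264.

\bibitem{RSO} O. R\"ondigs, M. Spitzweck and P.~A. {\O}stv{\ae}r, \emph{Cellularity of hermitian $K$-theory and Witt theory}, arXiv:1603.05139.

\bibitem{Serre} J.-P. Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES 34 (1968), 37--52.

\bibitem{Totaro} B. Totaro, \emph{Divided powers in the Witt ring of symmetric bilinear forms}, arXiv:2209.08634.

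\bibitem{Weibel} C. Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989), 461--488.

\bibitem{Z1} M. Zibrowius, \emph{Symmetric representation rings are $\lambda$-rings}, arXiv:1308.0796.

\bibitem{Z2} M. Zibrowius, \emph{The $\gamma$-filtration on the Witt ring of a scheme}, arXiv:1411.3198.

\end{thebibliography}

\end{document}
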